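\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}

\begin{document}

\title[On quadratic reciprocity for polynomials]
{On quadratic reciprocity for polynomials over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duke showed that one direction of quadratic reciprocity holds for a monic
irreducible polynomial $q$ of odd degree over a number field exactly when the
Jacobian of $s^2=q(t)$ has finitely many rational points. A short proof is
given here. Apart from the Mordell--Weil theorem, it uses only the
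factorization of ideals in a quadratic extension and a count of linear
equations. Duke's analogue of the R\'edei--Reichardt theorem follows from the
same lemmas, and his analogue of Fueter's theorem from a descent on degrees.
\end{abstract}
\maketitle

\section{Introduction}

Fix a number field $k$. A \emph{prime} of $k[t]$ is a monic irreducible
polynomial. Put $|a|=\deg a$, with $|0|=-\infty$, and $a^*=(-1)^{|a|}a$ for
$a\neq0$. The notation $\leg{a}{p}=1$ means that $a$ is a nonzero square
modulo the prime $p$. If $D\in k[t]$ is square-free of odd degree, $\J_D$
denotes the group of $k$-rational divisor classes of degree zero on the smooth
complete curve with equation $s^2=D(t)$. The Mordell--Weil theorem \cite{Wei}
states that $\J_D$ is finitely generated.

The purpose of this note is to give a simple proof of the following theorem of
Duke \cite[Theorem 1]{Du}.

\begin{theorem}\label{t1}
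Let $q\in k[t]$ be a prime of odd degree. The group $\J_q$ is finite if and
only if
\begin{equation}\label{rec}
\leg{p^*}{q}=1\quad\text{for every prime $p\neq q$ with }\leg{q}{p}=1.
\end{equation}
\end{theorem}

The argument also shows that if \eqref{rec} fails, then it fails for some $p$
with $|p|<\frac12|q|$.

\subsubsection*{Example}
Take $k=\Q$, $q=t^3-2$ and $p=t-3$. Then $\leg{q}{p}=1$, since $q(3)=25$.
There is an embedding of $\Q(\sqrt[3]{2})$ in $\Q_{11}$ with
$\sqrt[3]{2}\equiv7\pmod{11}$, under which $3-\sqrt[3]{2}$ reduces to the
non-residue $-4$. So $\leg{p^*}{q}\neq1$, and we recover the fact that
$s^2=t^3-2$ has infinitely many rational solutions.

\medskip
The other two theorems of \cite{Du} can be proved in the same setting with
little extra work. The first is modeled on a result of R\'edei and Reichardt
\cite{RR}. Decompose the torsion subgroup of $\J_D$ into cyclic groups of
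prime power order, and let $e_2$ be the number of factors whose order is
divisible by $4$.

\begin{theorem}\label{t2}
For $D\in k[t]$ monic, square-free and of odd degree, $2^{e_2}$ equals the
number of pairs $(D_1,D_2)$ of monic polynomials such that $D=D_1D_2$, the
degree $|D_2|$ is odd, and
\begin{equation}\label{rr}
\leg{D_1}{p}=1\ \text{ for all primes }p\mid D_2,\qquad
\leg{-D_2}{p}=1\ \text{ for all primes }p\mid D_1.
\end{equation}
\end{theorem}

The second is modeled on a result of Fueter \cite{Fue}. Put
$D'(t)=-27D(-3t)$.

\begin{theorem}\label{t3}
Let $D\in k[t]$ be square-free of positive degree. If $y^2=x^3+D$ has one
solution in $k(t)$, then it has infinitely many. If it has a solution and $D$
is monic of odd degree, then $\J_D$ or $\J_{D'}$ contains an element of
order $3$.
\end{theorem}

\section{Overview and earlier work}

Theorem \ref{t1} is proved in \S\ref{s3}, along the following lines. The group
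$\J_q$ is the ideal class group of $k[t,\sqrt q]$. It is generated by the
prime ideals $\fp$ that lie over primes $p$ with $\leg qp=1$, because all
other prime ideals are principal. For such a $\fp$ we show that
\begin{equation}\label{chain}
\leg{p^*}{q}=1\iff p^*\text{ is a norm from }k(t,\sqrt q)
\iff\text{the class of $\fp$ is a square}.
\end{equation}
So \eqref{rec} says that every class is a square. For a finitely generated
abelian group with no element of order $2$, this is the same as being finite.

The only earlier proof of Theorem \ref{t1} that I know is Duke's. It develops
reduction and composition for binary quadratic forms over $k[t]$, identifies
the resulting group with $\J_q$, and defines genus characters by Steinberg
symbols. A principal genus theorem is then deduced from Milnor's description
of the Witt ring of $k(t)$. Finally, Hilbert's irreducibility theorem supplies
a prime represented by a given non-square class.

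Two observations allow us to omit all of these steps. First, it is unnecessary
to find a prime in a \emph{given} class, since an ideal whose class is not a
square has a prime factor whose class is not a square. Second, the only
local-global statement needed is the first equivalence in \eqref{chain}, which
is a case of Legendre's theorem on conics. Duke sets aside the usual proofs of
Legendre's theorem because the polynomials of bounded degree are infinite in
number. But they form a vector space of finite dimension, and this suffices.

The lemmas used below are known in substance, and the contribution of this
note is the short route from them to Duke's theorems. Lemmas \ref{amb} and
\ref{sq} follow Hilbert's treatment of quadratic number fields \cite{Hil}; see
\cite{Lem} for the history. The dimension count in Lemma \ref{leg} is the one
used by van Hoeij and Cremona \cite{HC} to solve conics over $k(t)$. Stoll
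\cite[\S5]{Sto} halves points on hyperelliptic Jacobians by solving the same
kind of linear system. The principal genus theorem over $k[t]$ was also
obtained by Dallaporta \cite{Dal}, who relates it to the $2$-descent map of
Schaefer \cite{Sch}. One could base a proof of Theorem \ref{t1} on that map,
but one would then have to show that it is a well-defined homomorphism on
divisor classes and determine its kernel. Here no such map is constructed, and
no reduced or coprime representative of a class is ever chosen.

Theorem \ref{t3} is proved in \S\ref{s4} by the method of Fueter and Mordell
\cite[Chap.~26]{Mor}. Duke suggests this approach in a footnote, where he also
mentions a proof by Zannier of the first assertion, which I have not seen. For
$3$-descent on these curves over $k(t)$, see also \cite[\S5]{GHL}. By keeping
track of degrees we avoid the Mordell--Weil theorem over $k(t)$, as well as
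binary cubic forms.

\section{Quadratic extensions of $k(t)$}\label{s3}

\subsection*{Preliminaries}
Let $D\in k[t]$ be square-free of odd degree. Put $K=k(t,s)$ and $R=k[t,s]$,
where $s^2=D$. A bar denotes the conjugation $s\mapsto-s$, and
$N\alpha=\alpha\bar\alpha$. The word \emph{ideal} will mean nonzero fractional
ideal of $R$.

The affine curve $s^2=D(t)$ is smooth, so $R$ is a Dedekind domain. As $|D|$
is odd, the complete curve has just one more point, and that point is
$k$-rational. Discarding it identifies the $k$-rational divisors of degree
zero with the ideals, and the principal divisors with the principal ideals.
Thus $\J_D$ is the ideal class group of $R$, and we write it
multiplicatively.\footnote{On a smooth complete curve with a $k$-rational
point, the group of Galois-invariant divisor classes is the group of
$k$-rational divisors modulo divisors of functions defined over $k$
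\cite[\S3]{PS}. So the two possible meanings of ``rational divisor class''
agree.}

Factoring $s^2-D$ modulo a prime $p$ gives the usual three cases:
\begin{itemize}
\item $(p)=\fp\bar\fp$ with $\fp\neq\bar\fp$, if $\leg Dp=1$ (\emph{split});
\item $(p)=\fp^2$ with $\fp=\bar\fp$, if $p\mid D$ (\emph{ramified});
\item $(p)=\fp$, otherwise (\emph{inert}).
\end{itemize}
For $x,y\in k[t]$ the leading terms in $N(x+ys)=x^2-Dy^2$ cannot cancel, since
$|D|$ is odd. Hence
\begin{equation}\label{deg}
|N(x+ys)|=\max(2|x|,\,|D|+2|y|).
\end{equation}
In particular, the units of $R$ are the nonzero constants.

For the rest of this section $D$ is monic. Put $N\fp=p^*$ if $\fp$ is split or
ramified and $N\fp=p^2$ if $\fp$ is inert, and extend $N$ multiplicatively to
all ideals. Then $N\fa$ is an element of $k(t)^\times$, with $N\bar\fa=N\fa$
and $\fa\bar\fa=(N\fa)$. The next lemma explains the sign in $p^*$.

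\begin{lemma}\label{gen}
A principal ideal $\fa$ has a generator $\alpha$ with $N\alpha=N\fa$.
\end{lemma}

\begin{proof}
By multiplicativity we may assume that $\fa=(\beta)$ with $\beta=x+ys\in R$.
The polynomials $N\fa$ and $N\beta$ generate the same ideal, so their ratio is
constant. Let $n$ be their degree. The leading coefficient of $N\fa$ is
$(-1)^n$. That of $N\beta$ is $(-1)^n$ times a square, since it comes from
$x^2$ if $n$ is even and from $-Dy^2$ if $n$ is odd. So
$N\fa=c^2N\beta=N(c\beta)$ for some $c\in k^\times$.
\end{proof}

\subsection*{Ambiguous classes and square classes}

\begin{lemma}\label{amb}
Every class of order at most $2$ contains a (possibly empty) product of
distinct ramified prime ideals.
\end{lemma}

\begin{proof}
Suppose that $\fa^2$ is principal. Then $\bar\fa\fa^{-1}=(N\fa)\fa^{-2}$ is
principal of norm $1$, so by Lemma \ref{gen} we have $\bar\fa=\alpha\fa$ with
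$\alpha\bar\alpha=1$. Changing the sign of $\alpha$ if necessary, we may
assume that $\beta=1+\alpha\neq0$. Since $\bar\beta\alpha=\beta$, the ideal
$\beta\fa$ equals its conjugate. Conjugate split primes therefore occur in it
with equal exponents. So it is an element of $k(t)^\times$ times a product of
distinct ramified prime ideals.
\end{proof}

\begin{lemma}\label{sq}
The class of an ideal $\fa$ is a square if and only if $N\fa\in N(K^\times)$.
\end{lemma}

\begin{proof}
If $\fa\fb^{-2}$ is principal, Lemma \ref{gen} gives $\alpha\in K^\times$ with
$N\fa=N\alpha\cdot(N\fb)^2$. This is the norm of the element
$\alpha\cdot N\fb$.

Conversely, if $N\fa=N\alpha$, then $\fc=\alpha^{-1}\fa$ satisfies
$\fc\bar\fc=R$. So only split primes occur in $\fc$, and conjugate primes have
opposite exponents. Let $\fb$ be the part of $\fc$ with positive exponents.
Then $\fc=\fb\bar\fb^{-1}=(N\fb)^{-1}\fb^2$, and $\fa$ lies in the class of
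$\fb^2$.
\end{proof}

\subsection*{Legendre's equation}

\begin{lemma}\label{leg}
Let $a,b\in k[t]$ be square-free and coprime, with $|b|$ odd. The equation
\begin{equation}\label{conic}
x^2=ay^2+bz^2
\end{equation}
has a solution $(x,y,z)\neq(0,0,0)$ in $k(t)$ if and only if $\leg ap=1$ for
all primes $p\mid b$ and $\leg bp=1$ for all primes $p\mid a$.
\end{lemma}

\begin{proof}
Given a nonzero solution, scale it so that $x,y,z$ are polynomials with no
common factor. Let $p\mid b$. If $p\mid y$, then $p\mid x$, so $p^2\mid bz^2$
and $p\mid z$, a contradiction. Hence $a\equiv(x/y)^2\pmod p$. The same
argument applies to the primes dividing $a$.

Conversely, the conditions and the Chinese remainder theorem give
$u,v\in k[t]$ with $u^2\equiv a\pmod b$ and $v^2\equiv b\pmod a$. Consider the
triples of polynomials with
\begin{equation}\label{box}
2|x|<|a|+|b|,\qquad 2|y|<|b|,\qquad 2|z|<|a|.
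\end{equation}
Exactly two of the three bounds are odd, so these triples form a $k$-vector
space of dimension
\[
\Big\lceil\frac{|a|+|b|}2\Big\rceil+\Big\lceil\frac{|b|}2\Big\rceil
+\Big\lceil\frac{|a|}2\Big\rceil=|a|+|b|+1.
\]
The congruences
\[
x\equiv uy\pmod b,\qquad x\equiv vz\pmod a
\]
amount to $|a|+|b|$ homogeneous linear equations, so some nonzero triple
satisfies both. For this triple $x^2-ay^2-bz^2$ is divisible by $a$ and by
$b$, hence by $ab$. By \eqref{box} its degree is less than $|ab|$, so it is
zero.
\end{proof}

\subsection*{Proof of Theorem \ref{t1}}
Take $D=q$. The only ramified prime ideal is $(s)$, which is principal. So by
Lemma \ref{amb}, $\J_q$ has no element of order $2$. The inert prime ideals
are also principal, so the classes of the split ones generate $\J_q$.

Let $\leg qp=1$ and let $\fp$ lie over $p$. By Lemma \ref{leg}, we have
$\leg{p^*}{q}=1$ if and only if $x^2-qz^2=p^*y^2$ has a nonzero solution. Any
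such solution has $y\neq0$, as $q$ is not a square. The condition therefore
says that $N\fp=p^*$ lies in $N(K^\times)$. By Lemma \ref{sq}, this holds if
and only if the class of $\fp$ is a square. Since these classes generate
$\J_q$,
\[
\text{\eqref{rec} holds if and only if }\ \J_q=\J_q^2.
\]
If $\J_q$ is finite, its order is odd, so $\J_q=\J_q^2$. If $\J_q$ is
infinite, then by the Mordell--Weil theorem it has $\Z$ as a quotient, so
$\J_q\neq\J_q^2$. \qed

\subsubsection*{Remark}
Let $\fp$ be a split prime over $p$, where $2|p|>|q|$. Choose $b\in k[t]$ with
$s\equiv b\pmod\fp$ and $|b|<|p|$. Then $(s-b)=\fp\fc$, where $\fc\subset R$
and $|N\fc|=|b^2-q|-|p|<|p|$. By induction, the split primes with $2|p|<|q|$
already generate $\J_q$. It is therefore enough to test \eqref{rec} on
these $p$.

\subsection*{Proof of Theorem \ref{t2}}
Looking at each cyclic factor of $\J_D$, we see that $2^{e_2}$ is the number
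of classes of order at most $2$ that are squares.

For a monic divisor $d$ of $D$, let $\fa_d$ be the product of the prime ideals
dividing $d$. Then $\fa_d^2=(d)$, $N\fa_d=d^*$ and $\fa_d\fa_{D/d}=(s)$. So
$\fa_d$ and $\fa_{D/d}$ lie in the same class, and by Lemma \ref{amb} the
classes of order at most $2$ are those of the $\fa_d$ with $|d|$ even.

These classes are distinct. Indeed, suppose that $\fa_{d_1}$ and $\fa_{d_2}$
are equivalent, with $|d_1|$ and $|d_2|$ even, and put
$d=d_1d_2/\gcd(d_1,d_2)^2$. Then $\fa_d$ has a generator $x+ys$. Since $|d|$
is even, $|d|<|D|$, and \eqref{deg} forces $y=0$. Thus $(d)=(x^2)$. As $d$ is
square-free, $d=1$ and $d_1=d_2$.

Now let $D=D_1D_2$ with $D_1$ monic of even degree. By Lemma \ref{sq}, the
class of $\fa_{D_1}$ is a square if and only if $D_1$ is the norm of some
$(D_1y+zs)/x$ with $x,y,z\in k(t)$ and $x\neq0$. This is the equation
\[
x^2=D_1y^2-D_2z^2.
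\]
Every nonzero solution of it has $x\neq0$, because $|D_1|$ and $|D_2|$ have
opposite parity. By Lemma \ref{leg}, such a solution exists exactly when
\eqref{rr} holds. \qed

\section{The equation $y^2=x^3+D$ over $k(t)$}\label{s4}

\subsection*{Descent}
For $x=A/B\in k(t)$ in lowest terms, put $h(x)=\max(|A|,|B|)$. In the next
lemma $D$ need not be monic.

\begin{lemma}\label{desc}
Let $D$ be square-free of odd degree, and suppose that $\J_D$ has no element
of order $3$. If $x,y\in k(t)$ satisfy $y^2=x^3+D$, then there are
$x_1,y_1\in k(t)$ with $y_1^2=x_1^3-27D$ and $h(x_1)<h(x)$.
\end{lemma}

\begin{proof}
Comparing denominators, we can write $x=X/V^2$ and $y=Y/V^3$, where
$X,Y,V\in k[t]$ and $X,Y$ are prime to $V$. Then
\[
(Y+V^3s)(Y-V^3s)=Y^2-DV^6=X^3.
\]
The square of a common prime factor of $X$ and $Y$ would divide $D$, so $X$
and $Y$ are coprime. A prime ideal containing both factors on the left would
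contain $2Y$ and $X$, so these factors are coprime too. Hence
$(Y+V^3s)=\fa^3$ for an ideal $\fa\subset R$, which is principal by
hypothesis. Thus
\[
Y+V^3s=c(u+vs)^3\qquad\text{with }c\in k^\times\text{ and }u,v\in k[t].
\]
Taking norms gives $X^3=c^2(u^2-Dv^2)^3$. The leading coefficients show that
$c^2$ is a cube in $k$. Then so is $c=c^3/c^2$, and we may assume that $c=1$.
The coefficient of $s$ now gives
\[
V^3=3u^2v+Dv^3.
\]
Therefore $v\neq0$, and $(x_1,y_1)=(3V/v,\,9u/v)$ satisfies
$y_1^2=x_1^3-27D$. By \eqref{deg} we have $|X|=|u^2-Dv^2|>2|v|\geq0$. So
$h(x)>0$, and
\[
h(x_1)\leq\max(|V|,|v|)\leq\tfrac12\max(2|V|,|X|)=\tfrac12h(x)<h(x).\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{t3}}
Fix a prime $p\mid D$, with valuation $\nu$ on $k(t)$, and let $(x,y)$ be any
solution. If $\nu(x)>0$, then $2\nu(y)=\nu(D)=1$, which is impossible. So
$\nu(x)\leq0$. In particular $x\neq0$, the element $\epsilon=D/x^3$ has
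$\nu(\epsilon)>0$, and $y^2=x^3(1+\epsilon)\neq0$. The tangent at $(x,y)$
meets the curve again in a solution whose first coordinate is
\[
\frac{9x^4}{4y^2}-2x=x\cdot\frac{1-8\epsilon}{4(1+\epsilon)}.
\]
The last fraction is congruent to $\frac14$ modulo $p$. Repeating the
construction gives solutions $(x_n,y_n)$ with $x_n/x\equiv4^{-n}\pmod p$.
These are distinct, since $k$ has characteristic zero. This proves the first
assertion.

Now let $|D|$ be odd, and suppose that neither $\J_D$ nor $\J_{D'}$ has an
element of order $3$. The substitution $t\mapsto-3t$ shows that
$\J_{-27D}\cong\J_{D'}$. If there is a solution $(x,y)$, choose one with
$h(x)$ minimal. Applying Lemma \ref{desc} first to $D$ and then to $-27D$, we
obtain $\xi,\eta\in k(t)$ with $\eta^2=\xi^3+3^6D$ and $h(\xi)<h(x)$. Then
$(\xi/9,\eta/27)$ solves the original equation, contrary to the minimality of
$h(x)$. \qed

\end{document}
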